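# Optimal distance-sensitive predecessor search with a small index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belazzougui, Boldi and Vigna gave an O(n log w)-bit index for predecessor search whose query time depends on the distances d and D from the query to its nearer and farther neighbour. We give an index of the same size whose bound is never worse, and is exponentially better or constant for broad classes of queries. We characterize all bounds in terms of log d, log D and w that are achievable in space n·w^{O(1)}, and show that our index achieves every one of them. We reduce the space for finger search from O(nw^ε) to O(n log w) bits. Finally, we prove that Ω(n log w) bits are necessary, even just to rank the stored keys in constant time.

## 1. Introduction

### Setting

A set S ⊆ [0, 2^w) of n ≥ 2 integers is stored in a read-only sorted array A[0..n−1]. An *index* is any additional data. A query x asks for rank(x) = |{y ∈ S : y < x}|, which identifies the neighbours x⁻ < x ≤ x⁺ in S. Queries outside (A[0], A[n−1]] take constant time and are excluded from now on. Put

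$$d=\max\{1,\min(x-x^-,\,x^+-x)\},\qquad D=\max(x-x^-,\,x^+-x).$$

Let Δ_m, Δ and Δ_M be the minimum, mean and maximum gap between consecutive keys.

We use the w-bit word RAM with multiplication and division, and assume w exceeds a suitable constant. Logarithms are binary unless a base is shown, and log⁺ = max(0, log). An index is **small** if it has O(n log w) bits plus O(1) words.

### Best previous results

- Pătraşcu and Thorup [PT] determined the worst-case complexity of predecessor search. In near-linear space, maximized over n, it is Θ(log w).
- Following Johnson [J], Bose et al. [BDDHM] obtained time O(log log d). Ehrhardt and Mulzer [EM] later achieved this dynamically in O(n) words.
- The source paper [BBV] gives O(n log w)-bit indices with times

  $$O(\log\min\{\log d,\ w-\log D\})\qquad\text{and}\qquad O(\log\log(\Delta_M/\Delta_m)).\tag{1}$$

  Given a finger y ∈ S, it achieves O(log(log|x−y| − log D)) with O(nw^ε) bits.
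- One can test any given distance scale in constant time by range reporting [ABR] or weak prefix search [BBPV2]. The known constant-time structures use at least nw^ε bits.
- Members of S can be ranked without A by monotone minimal perfect hashing. This takes O(n log w) bits with constant time, or O(n log log w) bits with time O(log w) [BBPV1]. The latter space bound is optimal when time is unrestricted [AFK].

To my knowledge, the bounds of [BBV] are still the best static bounds in these parameters. This account of the literature is from memory.

### New results

All our query algorithms are deterministic with worst-case bounds. We do not need the full-randomness assumption of [BBV].

**Theorem 1 (improved main theorem).** Let ℓ = min{log d, log⁺(Δ/D)} and g = log(wD/d). There is a small index with query time

$$O\!\left(1+\min\left\{\log\Big(1+\frac{\ell}{g}\Big)+\log\log\Big(2+\frac{\ell}{\log w}\Big),\ \ \log\Big(1+\frac wg\Big)\right\}\right).$$

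We have g ≥ log w and ℓ ≤ min{log d, w − log D, 1 + log(Δ_M/Δ_m)}. So Theorem 1 implies both bounds in (1). It improves them as follows.

| Queries | Previous bound | Theorem 1 |
|---|---|---|
| all | O(log log d) | O(1 + log(1 + log_w d)) |
| d ≤ w^{O(1)}, or Δ_M/Δ_m ≤ w^{O(1)} | O(log log w) | O(1) |
| D ≥ d^{1+ε} | O(log log d) | O(log log log d) |
| D/d ≥ 2^{εw} | O(log w) | O(1) |

Theorem 1 is an instance of a more general result. A *window* is an interval [α, β] with integers 0 ≤ α ≤ β < w. The window of a query is W(x) = [⌊log d⌋, ⌊log D⌋].

**Theorem 2 (arbitrary anchors).** Let a₁, a₂, … be any sequence of reals, fixed at construction time. There is a small index that answers x in time O(1 + log j) whenever a_j is within distance log w of W(x). Every query takes time O(log w).

For a family F of windows, let ν(F) be the largest number of members of F at pairwise distance at least log w.

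**Theorem 3 (all achievable bounds).** For each w, let τ map windows to [1, ∞). The following are equivalent, with all constants independent of w and S.

1. Some deterministic cell-probe structure of n·w^{O(1)} words answers every query, for every S, in O(τ(W(x))) probes.
2. For all t ≥ 1, ν({I : τ(I) ≤ t}) ≤ 2^{O(t)}.
3. Some small index answers every query, for every S, in time O(τ(W(x))).

**Theorem 4 (fingers).** There is a small index that, given x and any y ∈ S, answers in time

$$O\!\left(1+\log\Big(1+\frac{\log^+(|x-y|/D)}{\log w}\Big)\right).$$

**Theorem 5 (the space is optimal).** Fix an integer t ≥ 1. Let w be large enough, with n ≥ w^{t+3} and log n ≤ w^{1/(4t+8)}. Suppose that, for every n-set S, an r-bit index lets a deterministic algorithm rank every x ∈ S with t probes to the index and to A. Then

$$r\ \ge\ n\left(\frac{\log w}{(4t+8)(2t+1)}-5\right).$$

In particular, for w^{ω(1)} ≤ n ≤ 2^{w^{o(1)}}, constant-time monotone minimal perfect hashing requires Ω(n log w) bits.

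## 2. Tools

Arithmetic on O(w)-bit integers takes constant time. We use two standard facts.

**Tables.** A minimal perfect hash function on N keys of O(w) bits can be stored in O(N + log w) bits and evaluated in constant time [HT]. Hence a function on these keys with b-bit values, 1 ≤ b = O(w), takes O(Nb + log w) bits. Outside its domain a table returns garbage.

**Packed lists.** A list of at most √w numbers of O(log w) bits fits in a word. In any sublist, the first or last entry above a given threshold can be found in constant time. This uses parallel comparison and the constant-time most-significant-bit operation [FW].

A proposed rank can be checked with two reads of A. We check every answer before returning it, and abort any lookup that exceeds its time bound or leaves its memory area. Thus garbage can make an attempt fail, but never produces a wrong answer.

The next lemma is the bucketing technique of [BBPV1].

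**Lemma 6 (landmarks).** Let E be a set of O(n) nonnegative O(w)-bit integers. A small index supports a constant-time operation R(z) that returns rank(z) if z ∈ E ∪ S, and returns either rank(z) or "fail" otherwise.

*Proof.* Add S to E, write all elements with the same number of bits, and cut the sorted set into buckets of w consecutive elements.

The longest common prefix p of a bucket identifies that bucket. This is clear for a singleton. Any other bucket has elements starting with p0 and with p1, so it contains the last element of E starting with p0.

One table maps z ∈ E to the length of its bucket's prefix and to rank(z) − rank(z₀), where z₀ is the first element of the bucket. Both values are O(w), since S ⊆ E. A second table maps each bucket's prefix to rank(z₀). The space is O(|E| log w + ⌈|E|/w⌉w). The result is checked against A. ∎

We call the elements of E *landmarks*.

### Cells and nodes

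Put λ = ⌊(log w)/2⌋, σ = 2^λ and H = ⌈w/λ⌉ + 1. Then 4 ≤ σ ≤ √w and log w + 1 ≤ 3λ. We work in the universe [0, σ^H).

A *cell of level h*, for 0 ≤ h ≤ H, is an interval [jσ^h, (j+1)σ^h). Its *endpoints* are jσ^h and (j+1)σ^h. Let C_h(z) be the level-h cell containing z. Let join(y, z) be the least h with C_h(y) = C_h(z). It is computable in constant time.

We use the familiar shifted-grid trick (see, e.g., [C]). Put θ = (σ/2)(1 + σ + … + σ^{H−1}). Since θ ≤ 2σ^H/3 and 2^w ≤ σ^H/4, all shifted keys and queries stay in the universe.

**Lemma 7.** For distinct y, z ∈ [0, 2^w),

$$\min\{\operatorname{join}(y,z),\ \operatorname{join}(y+\theta,z+\theta)\}\le\log_\sigma|y-z|+2.$$

*Proof.* Let h = ⌈log_σ|y−z|⌉ + 1, so 1 ≤ h ≤ H. The residue θ mod σ^h lies in [σ^h/2, 2σ^h/3]. A level-h boundary of the original grid and one of the shifted grid are therefore at least σ^h/3 > |y−z| apart. They cannot both separate y from z. ∎

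We build our structures for both S and S + θ, simulating the second array by adding θ. A query alternates steps in the two copies until one finishes. The definitions below apply to either copy.

A *node* is a nonempty set v = C ∩ S, where C is a cell. Nodes form a laminar family, so there are fewer than 2n. The levels at which some cell meets S exactly in v form an interval

$$I(v)=[\operatorname{bot}(v),\operatorname{top}(v)],\qquad \operatorname{bot}(v)=\operatorname{join}(\min v,\max v).$$

For h ∈ I(v), write C_h(v) for that cell. We call C_{top(v)}(v) the *top cell* of v.

For a query x, put

$$e=\min\{h: C_h(x)\cap S\ne\emptyset\},\qquad u=\operatorname{join}(x^-,x^+).$$

Then e ≤ u and u ≥ 1. A cell *surrounds* x if it contains a key < x and a key ≥ x. The following facts are immediate.

- **(F1)** C_h(x) surrounds x if and only if h ≥ u. In that case v = C_h(x) ∩ S has bot(v) ≥ u, and C_k(x) = C_k(v) for all k ∈ I(v).
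- **(F2)** If h < u, then rank(x) equals the rank of one of the endpoints of C_h(x).

The constant-time procedure **Test(f)** applies R to both endpoints of C_f(x). If it obtains both ranks, it reads the first and last key of the cell, if any. It succeeds if these keys show that the cell surrounds x, and then returns their join, which is bot(C_f(x) ∩ S).

Success certifies f ≥ u. Conversely, Test(f) succeeds if f ≥ u and both endpoints are landmarks.

**Lemma 8.** Suppose lo < u ≤ f < b, where either b = H + 1 or b = bot(C_b(x) ∩ S). Then v = C_f(x) ∩ S satisfies f ∈ I(v) ⊆ (lo, b).

*Proof.* By (F1), bot(v) ≥ u > lo. If b = H + 1, then top(v) < b trivially. Otherwise the keys of C_b(x) do not fit in a cell of level f. So they form a strict superset of v, and again top(v) < b. ∎

## 3. The index

**Proposition 9.** Let m = ⌈log log(H+1)⌉, and let K₀ ⊆ K₁ ⊆ … ⊆ K_m = {0, …, H} satisfy |K_i| = O(2^{2^i}). There is a small index that answers x in time O(2^i) whenever K_i meets [e, u].

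The query searches for u in phases i = 0, 1, …, m and makes two attempts to finish after each phase. The search adapts the handles of z-fast tries [BBPV1] to an arbitrary search tree. The main new ingredient is the second attempt, which can finish long before u is known.

Note that 2^m = O(log w) and Σ|K_i| = O(H). All the sorted lists K_i therefore fit in O(H log w) = O(w) bits.

### 3.1 The search

Define a binary search tree 𝒯 on {0, …, H} recursively, starting from the interval (−1, H+1). For an open interval (lo, hi) containing a level, take the least i such that K_i meets it. The root of its subtree is the median of K_i ∩ (lo, hi), and is labelled i. Storing 𝒯 takes O(w) bits.

The query descends 𝒯 while maintaining lo < u ≤ hi. At the vertex f it sets hi ← f if f ≥ u, and lo ← f otherwise. *Phase i* consists of the steps at vertices labelled i, and has O(1 + log|K_i|) = O(2^i) steps. After phase i,

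$$lo=\max\big(\{-1\}\cup(K_i\cap[0,u))\big),\qquad hi=\min\big(\{H+1\}\cup(K_i\cap[u,H])\big).\tag{2}$$

It remains to compare f with u in constant time. For each node v, let hd(v) be the level of I(v) that is shallowest in 𝒯. Make the endpoints of C_{hd(v)}(v) and of the top cell of v landmarks. This gives O(n) landmarks.

The query maintains b = bot(C_hi(x) ∩ S), with b = H + 1 while hi = H + 1. At the vertex f it acts as follows.

- If f ≥ b, then f ≥ u by (F1), and b stays unchanged.
- If f < b, it runs Test(f). On success it declares f ≥ u and sets b to the returned value. On failure it declares f < u.

Only the last declaration needs proof. Suppose u ≤ f < b. By (F1), b satisfies the hypothesis of Lemma 8. So v = C_f(x) ∩ S has f ∈ I(v) ⊆ (lo, b) ⊆ (lo, hi). Since f is the root of the subtree for (lo, hi), we get hd(v) = f. Both endpoints of C_f(x) are then landmarks, and the test succeeds.

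### 3.2 Attempt A, which succeeds if hi = u

For each node v with |v| ≥ 2, consider the subcells of C_{bot(v)}(v) of level bot(v) − 1 that contain keys. These are the top cells of the children of v. Store their positions, which are numbers in [0, σ), as a sorted packed list.

The lists have fewer than 2n entries in total. Concatenate them in the order given by a minimal perfect hash function on the cells C_{bot(v)}(v). Store the address of every w-th list, and an O(log w)-bit relative address and length for every list. This is a small index with constant-time access.

Attempt A fetches the list for C_hi(x) and finds the first listed subcell that is not entirely to the left of x. It applies R to both endpoints of this subcell and checks the results as candidates for rank(x).

Suppose hi = u. The node C_u(x) ∩ S has bottom level u, so the correct list is fetched. The required subcell exists because x⁺ ∈ C_u(x), and its endpoints are landmarks. If it contains x, then (F2) applies. Otherwise no key lies in [x, p), where p is its left endpoint, so rank(x) = rank(p). In both cases the attempt succeeds.

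### 3.3 Attempt B, which succeeds after phase i if K_i meets [e, u)

For a node v such that K_i meets I(v), put c_i(v) = max(K_i ∩ I(v)). Once defined, these levels satisfy

$$c_i(v)\le c_{i+1}(v)\le\dots\le c_m(v)=\operatorname{top}(v).$$

We want to get from the cell at level c_i(v) to the top cell. Storing top(v) for every i would cost Θ(log w · log log w) bits per node, so we use shorter pointers. Put m′ = ⌊m/2⌋ and

$$\operatorname{next}(i)=\begin{cases}m' & i<m',\\ m & i=m',\\ i+1 & m'<i<m.\end{cases}$$

For each i < m, a table P_i maps the cell C_{c_i(v)}(v) to the position of c_{next(i)}(v) in the list K_{next(i)}. This is well defined because a cell determines its node. Each value takes O(2^{next(i)}) bits, so the number of bits per node is

$$O\Big(m'2^{m'}+2^m+\sum_{i\le m}2^i\Big)=O(2^m)=O(\log w).$$

The tables and their addresses add an overhead of O(m log(nw)) bits, which is within budget.

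Attempt B starts with (j, h) = (i, lo), and is skipped if lo = −1. While j < m, it sets

$$h\leftarrow K_{\operatorname{next}(j)}\big[P_j(C_h(x))\big],\qquad j\leftarrow\operatorname{next}(j).$$

It then applies R to the endpoints of C_h(x) and checks both candidates. The loop has at most two iterations if i ≤ m′, and m − i ≤ i iterations otherwise. So the attempt takes time O(1 + i).

Suppose K_i meets [e, u). By (2), e ≤ lo < u. Hence v = C_lo(x) ∩ S is a node that does not contain both x⁻ and x⁺, and so top(v) < u. Since lo is the largest element of K_i below u, we have lo = c_i(v).

For every h ∈ I(v) with h ≥ lo we have C_h(x) = C_h(v). By induction the loop maintains h = c_j(v), and it ends at h = top(v) < u. The endpoints of this cell are landmarks, so the attempt succeeds by (F2).

### 3.4 Proof of Proposition 9

All the structures above are small. If K_i meets [e, u], then either K_i meets [e, u), or u ∈ K_i and hi = u after phase i. So one of the attempts succeeds by the end of phase i. The total time is Σ_{j≤i} O(2^j) = O(2^i). ∎

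## 4. Proofs of Theorems 2 and 1

**Proof of Theorem 2.** For i < m, let K_i consist of all levels within distance 5 of a_j/λ for some j ≤ 2^{2^i}. Let K_m contain all levels. Apply Proposition 9 to both copies of S. Every query then takes time O(2^m) = O(log w).

Suppose a_j is within log w of W(x). Then log d ≤ a_j + 3λ and log D ≥ a_j − 3λ.

In both copies σ^u > x⁺ − x⁻ ≥ D, so u ≥ a_j/λ − 3. Apply Lemma 7 to x and its nearest key. In at least one copy,

$$e\le\log_\sigma d+2\le a_j/\lambda+5.$$

This also holds when x ∈ S, since then e = 0.

In that copy, the nonempty integer interval [e, u] contains a level within 5 of a_j/λ. So it meets K_i as soon as 2^{2^i} ≥ j or i = m. The first such i has 2^i = O(1 + log j). ∎

**Proof of Theorem 1.** First we handle D ≥ Δ. Let G = 2^{⌊log Δ⌋}, and make the O(n) multiples of G in [A[0], A[n−1]] landmarks. The interval (x⁻, x⁺] contains at least G integers, so it contains G⌊x/G⌋ or G⌈x/G⌉. That landmark has the same rank as x, and the query takes constant time.

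Now assume D < Δ. Let W⁺ be W(x) extended by log w on each side. Its length is at least log(D/d) − 1 + 2 log w ≥ g. We apply Theorem 2 to an interleaving of three sequences. It suffices to bound the position of the first anchor in W⁺.

*The first two sequences.* For each k ∈ {0, log Δ}, list the numbers

$$k+q\,2^r\log w\qquad(q\in\mathbb Z,\ r=0,1,2,\dots)$$

in order of increasing max(|q|, r). For one of the two values of k, the distance δ from k to W(x) is at most ℓ + 1.

Take the largest r such that η = 2^r log w is at most min{g, δ + log w}. Then 0 ≤ r ≤ log(1 + δ/log w). Since W⁺ has length at least η, it contains a point k + qη with

$$|q|\le \delta/\eta+1\le 2\delta/g+3.$$

This anchor has position O((1 + δ/g + r)²). Taking logarithms gives the first expression in the minimum.

*The third sequence.* List the numbers qw/2^r, for 0 ≤ q ≤ 2^r, in order of increasing r. The interval W⁺ meets [0, w], so it contains such a point as soon as w/2^r ≤ g. This anchor has position O(1 + w/g), which gives the second expression. ∎

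## 5. Fingers: proof of Theorem 4

**Locating a cell from one of its keys.** We first show how to find the first and last key of C_h(A[i]) in constant time, given i and h. Store J[i] = join(A[i], A[i+1]) in O(log w) bits per entry. We need the nearest entry exceeding h on each side of the key.

Cut J into blocks of σ⁵ ≥ w² entries. On each block build a σ-ary tree of height at most 5, whose vertices store their children's maxima as packed lists. At each boundary between blocks, store the answers for every h in both directions. These answers take O((n/w²)·Hw) = O(n) bits.

A search climbs and descends one tree. If its block contains no answer, it reads a boundary table or reports the end of the array.

**The query.** Obtain the position of y from R, and stop if x = y. In each copy, locate the keys of C_h(y) for h = join(x, y). If this cell does not surround x, then (F2) gives the answer.

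Otherwise let b₀ = bot(C_h(x) ∩ S), so that u ≤ b₀ ≤ h. By Lemma 7 and σ^u > D, in at least one copy

$$b_0-u\le \frac{\log^+(|x-y|/D)}{\lambda}+2.\tag{3}$$

We now use fat binary search [BBPV1, BBV]. The *fattest* member of an interval of positive integers is the unique member divisible by the largest power of two. For each node v with |v| ≥ 2, add as landmarks the endpoints of its cell at the fattest level of I(v).

For M = 2, 4, 16, 256, …, squaring each time, do the following.

1. Set lo = max(0, b₀ − M) and hi = b₀.
2. While hi − lo > 1, run Test(f) for the fattest f in (lo, hi). On success set hi to the returned value. On failure set lo = f.
3. Make Attempt A.

In step 2, the largest power of two dividing f strictly decreases from test to test. The initial interval contains at most one multiple of M. So one round takes time O(log M).

Suppose M > b₀ − u. We claim that lo < u ≤ hi and hi = bot(C_hi(x) ∩ S) throughout. This holds initially, and successful tests preserve it by (F1).

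If f ≥ u, then Lemma 8 gives f ∈ I(v) ⊆ (lo, hi) for v = C_f(x) ∩ S. So f is also fattest in I(v), and the test succeeds. A failure therefore implies f < u, which proves the claim.

The loop thus ends with hi = u, and Attempt A succeeds. The costs of the rounds grow geometrically and sum to O(1 + log(1 + b₀ − u)). Now apply (3). ∎

## 6. Optimality of the time: proof of Theorem 3

We use the following theorem of [PT]. Write lg z = ⌈log(z+2)⌉. Consider N₀ keys of k ≤ w bits stored in M ≥ N₀ words, and put a = lg(M/N₀) + lg w. The deterministic cell-probe complexity of predecessor search is, up to constant factors, the minimum of

$$\log_w N_0,\qquad \lg\frac{k-\lg N_0}{a},\qquad \frac{\lg(k/a)}{\lg\big(\frac{a}{\lg N_0}\lg\frac ka\big)},\qquad \frac{\lg(k/a)}{\lg\big(\lg\frac ka\big/\lg\frac{\lg N_0}{a}\big)}.$$

Take k = Θ(N log w), N₀ = 2^{⌊k/2⌋} and M = N₀w^{O(1)}. Then a = Θ(log w), the first term is Θ(N), and both displayed denominators are O(1). So in this case

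$$\text{predecessor search needs }\Omega(\log N)\text{ probes.}\tag{4}$$

**Lemma 10.** Fix c. Suppose that, for every S, a structure of |S|·w^c words finds rank(x), or x⁻, in t ≥ 1 probes whenever W(x) ∈ F. Then ν(F) ≤ 2^{O(t)}.

*Proof.* We may assume ν(F) = N + 1 ≥ 2. Put L = ⌈log w⌉ − 2. Choose windows [α_j, β_j] ∈ F, for 1 ≤ j ≤ N + 1, with α_{j+1} ≥ β_j + L + 2. In particular NL < w. We embed predecessor search on NL-bit keys so that every query has one of these windows.

View NL-bit integers as strings of N letters from [0, 2^L). A string of length N + 1 − j has *height* j. We assign to it an interval of length 2^{α_j}, called its *core*.

The empty string has core [0, 2^{α_{N+1}}). Inside the core of a string of height j + 1, allocate disjoint *slots* of length 2^{β_j+2} to its 2^L one-letter extensions. They fit by the choice of windows. A slot starting at o has

$$\text{core }[\,o+2^{\alpha_j},\ o+2^{\alpha_j+1})\qquad\text{and guards }\ o,\quad o+2^{\alpha_j+1}+2^{\beta_j}-1.$$

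The core and both guards lie inside the slot. For every point of the core, the distance to the left guard lies in [2^{α_j}, 2^{α_j+1}), and the distance to the right guard lies in [2^{β_j}, 2^{β_j+1}).

For a full string z, let φ(z) be the first point of its core. This point lies in the core of every prefix of z. The map φ does not depend on the data.

Let Y be any set of 2^{⌊NL/2⌋} full strings. The *terminal* of z is its shortest prefix that is not a prefix of a member of Y, or z itself if z ∈ Y. Terminals have three properties.

- The terminal of z determines the predecessor of z in Y.
- No terminal is a proper prefix of another, so their slots are disjoint.
- There are at most |Y|·N·2^L terminals.

Let S consist of the guards of all terminals, so |S| ≤ |Y|w². The neighbours of φ(z) in S are the two guards of the terminal of z. Hence W(φ(z)) = [α_j, β_j] ∈ F, where j is the height of that terminal.

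Store the assumed structure for S, the number |S|, and a table translating its output into the predecessor in Y. This solves predecessor search on Y with |Y|·w^{O(1)} words and t + O(1) probes. By (4), log N = O(t). ∎

**Proof of Theorem 3.** Statement 3 trivially implies statement 1. Statement 1 implies statement 2 by Lemma 10, applied to F_t = {I : τ(I) ≤ t}.

Assume statement 2. For each integer t ≥ 1, choose anchors for F_t greedily. Take a remaining window with the smallest right endpoint β, output β, and discard every window whose left endpoint is below β + log w.

Each discarded window is within log w of β. The chosen windows are pairwise at least log w apart, so at most ν(F_t) ≤ 2^{O(t)} anchors are output.

Concatenate the anchors for F₁, F₂, …. Every window I is then within log w of an anchor at position 2^{O(τ(I))}. Theorem 2 gives statement 3. ∎

**Both terms in the first bound of Theorem 1 are needed.** Let Λ = ⌈log w⌉ and take an integer k with 2Λ ≤ k ≤ w/3. Consider queries with d ≤ 2^k.

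- For an integer 0 ≤ γ ≤ k, put G = γ + 1 + Λ. The windows [jG, jG + γ + 1] with jG < k force D/d ≥ 2^γ. By Lemma 10, such queries need Ω(log(k/(γ + log w))) probes in the worst case.
- The windows [4^jΛ, 3·4^jΛ] with 4^jΛ < k force D ≥ d². Here ℓ/g ≤ 1, yet Lemma 10 gives Ω(log log(k/log w)) probes.

## 7. Optimality of the space: proof of Theorem 5

We show that an index with few bits per key, required to work only on its own keys, can be made to answer arbitrary predecessor queries with noticeable probability. Running many copies in parallel then contradicts round elimination. The use of duality is similar in spirit to the fractional-colouring view of [AFK].

### 7.1 A communication bound

In the game Col(p, q), Alice has z ∈ [0, 2^p). Bob has a set Y ⊆ [0, 2^p) of at most q elements, each coloured 0 or 1. Alice must output the colour of the largest y ∈ Y with y ≤ z, or 0 if there is none. A *round* is a message from Alice followed by one from Bob. Protocols use public coins.

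**Round elimination lemma** ([SV], strengthening [MNSW]). For a two-party function f, let f^{(k)} be the following game. The first speaker holds x₁, …, x_k. The other player holds i, y and x₁, …, x_{i−1}. The required output is f(x_i, y). Suppose f^{(k)} has a protocol with error less than δ whose first message has a bits. Then f has a protocol with that message removed, the other message lengths unchanged, and error less than δ + √(a/k).

The following consequence is standard. We include the proof to fix the parameters.

**Lemma 11.** Fix T. For all a, b ≥ 2 there are p = O((a log b)^T) and q = O(b^T) such that Col(p, q) has no T-round protocol with error less than 1/4 in which Alice's messages have a bits and Bob's have b bits.

*Proof.* Put k_A = 100T²a, k_B = 100T²b and p₀ = q₀ = 1. Define

$$p_{j+1}=k_A\big(p_j+\lceil\log k_B\rceil\big),\qquad q_{j+1}=2k_Bq_j.$$

Consider a protocol for Col(p_{j+1}, q_{j+1}). It solves the k_A-fold game for Col(p_j + ⌈log k_B⌉, q_{j+1}). Alice concatenates her inputs, and Bob replaces each y by x₁⋯x_{i−1}y0⋯0. Eliminate Alice's first message.

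The resulting protocol solves the k_B-fold game for Col(p_j, q_j) with Bob speaking first. Bob adds 0, coloured 0, to each of his sets that lacks it. He prefixes the elements of each set by that set's number and takes the union. Alice prefixes her query by the number of the relevant set. Eliminate Bob's first message.

Each elimination adds at most 1/(10T) to the error. A T-round protocol for Col(p_T, q_T) thus yields a protocol for Col(1, 1) with no communication and error below 1/4 + 1/5 < 1/2. This is impossible, since the answer can be either colour depending on Bob's input. ∎

### 7.2 From an index to a protocol

Assume the scheme of Theorem 5. We may assume r ≤ n log w, so the index and the array together have at most 2n words. Add a final probe that reads A at the reported rank. Now every x ∈ S reads its own array position within t + 1 probes. We regard the algorithm as a decision tree of this depth, defined on arbitrary memory contents.

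Fix p ≤ w − log n and Y ⊆ [0, 2^p) with |Y| ≤ n. The set Y cuts [0, 2^p) into at most |Y| + 1 intervals on which the largest element y ≤ z is constant or absent. Call these intervals *regions*.

A *device* consists of:

- an arbitrary r-bit index and an arbitrary array of n words;
- a region labelling each array position;
- a tag i ∈ [0, n).

A device *serves* z if the algorithm, run on the query zn + i with this memory, probes an array position labelled with the region containing z. Put

$$\rho=2^{-(2t+1)(r/n+4)}.$$

**Lemma 12.** There is a distribution on devices under which every z ∈ [0, 2^p) is served with probability at least ρ.

*Proof.* There are finitely many devices. By the minimax theorem, it suffices to show that for each distribution μ on [0, 2^p), some device serves a set of μ-measure at least ρ. Let s be the largest measure served by any device.

Draw z₀, …, z_{n−1} independently from μ. The keys x_i = z_i·n + i are distinct and lie in [0, 2^w). Build their sorted array and its index. Label the position of x_i with the region of z_i.

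Form a graph on the tags, joining i and j if the query x_i reads the position of x_j before first reading its own position. The graph has at most tn edges. By Turán's theorem, it has an independent set B of size k = ⌈n/(2t+1)⌉.

Overwrite the array entries x_i, for i ∈ B, with zero. For i ∈ B, the run on x_i is unchanged until it probes its own position, which carries the correct label. Therefore:

(∗) For every i ∈ B, the modified memory with tag i serves z_i.

The modified memory and its labels are determined by (z_i)_{i∉B} together with a *description* having four parts:

- the set B, with at most 2^n choices;
- the set of k overwritten positions, with at most 2^n choices;
- the index, with 2^r choices;
- the labelling, which is monotone and so has at most 2^{n+|Y|} ≤ 4^n choices.

Indeed, the remaining keys fill the remaining positions in sorted order.

Now fix any one of these at most 2^{r+4n} descriptions in advance, and condition on (z_i)_{i∉B}. The memory they determine is fixed, while the z_i with i ∈ B are still independent with law μ. So (∗) holds for this description with probability at most s^k.

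Every outcome satisfies (∗) for some description. The union bound gives 1 ≤ 2^{r+4n}s^k, and hence s ≥ ρ. ∎

**Proof of Theorem 5.** Put T = t + 2, ε = 1/(4T) and Q = ⌈2/ρ⌉. Suppose that Q ≤ w^ε. Apply Lemma 11 with

$$a=Q\lceil\log 2n\rceil=O(w^{2\varepsilon}),\qquad b=4wQ=O(w^{1+\varepsilon}).$$

It gives p = O(√w · log^T w) and q = O(w^{T+1/4}). For large w, we have p ≤ w − log n and q ≤ w^{t+3} ≤ n. So Lemma 12 applies to every input Y of Col(p, q).

The protocol is as follows. Bob draws Q independent devices from the distribution for his set Y. In the first round, after a dummy message from Alice, he sends their tags.

In the next t + 1 rounds, Alice runs the Q queries in parallel, sending Q addresses per round. Bob returns the contents. For each array position he also sends the endpoints of its labelling region and the answer on that region. All messages fit in a and b bits respectively.

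If some device serves z, Alice sees a region containing z and outputs its answer. The error is at most (1 − ρ)^Q ≤ exp(−2) < 1/4. This contradicts Lemma 11.

Therefore 4/ρ ≥ Q > w^ε, that is,

$$(2t+1)(r/n+4)>\frac{\log w}{4t+8}-2.$$

The stated bound follows. ∎

## 8. Scope

All results concern static sets. Theorem 3 classifies bounds that hold for every n. Bounds that also use n, such as that of fusion trees, can be smaller on small sets. Theorem 5 is proved for constant query time and the stated range of n. I do not claim it for n = 2^{Θ(w)}.

## References

- [ABR] S. Alstrup, G. S. Brodal, T. Rauhe. Optimal static range reporting in one dimension. STOC 2001.
- [AFK] S. Assadi, M. Farach-Colton, W. Kuszmaul. Tight bounds for monotone minimal perfect hashing. SODA 2023.
- [BBPV1] D. Belazzougui, P. Boldi, R. Pagh, S. Vigna. Monotone minimal perfect hashing: searching a sorted table with O(1) accesses. SODA 2009.
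- [BBPV2] D. Belazzougui, P. Boldi, R. Pagh, S. Vigna. Fast prefix search in little space, with applications. ESA 2010.
- [BBV] D. Belazzougui, P. Boldi, S. Vigna. Predecessor search with distance-sensitive query time. arXiv, 2012.
- [BDDHM] P. Bose, K. Douïeb, V. Dujmović, J. Howat, P. Morin. Fast local searches and updates in bounded universes. CCCG 2010.
- [C] T. M. Chan. Approximate nearest neighbor queries revisited. Discrete Comput. Geom., 1998.
- [EM] M. Ehrhardt, W. Mulzer. Delta-fast tries: local searches in bounded universes with linear space. WADS 2017.
- [FW] M. Fredman, D. Willard. Surpassing the information theoretic bound with fusion trees. JCSS, 1993.
- [HT] T. Hagerup, T. Tholey. Efficient minimal perfect hashing in nearly minimal space. STACS 2001.
- [J] D. B. Johnson. A priority queue in which initialization and queue operations take O(log log D) time. Math. Systems Theory, 1982.
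- [MNSW] P. B. Miltersen, N. Nisan, S. Safra, A. Wigderson. On data structures and asymmetric communication complexity. JCSS, 1998.
- [PT] M. Pătraşcu, M. Thorup. Time-space trade-offs for predecessor search. STOC 2006.
- [SV] P. Sen, S. Venkatesh. Lower bounds for predecessor searching in the cell probe model. JCSS, 2008.
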